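\documentclass[reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\newcommand*{\defeq}{\mathrel{\mathop:}=}
\newcommand*{\diam}{\operatorname{diam}}
\newcommand*{\dist}{\operatorname{dist}}
\newcommand*{\hull}{\operatorname{fill}}
\newcommand*{\RR}{\mathbb R}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\hatC}{\hat\CC}
\newcommand*{\HH}{\mathbb H}
\newcommand*{\barH}{\overline\HH}

\title{A short proof of the topological characterisations of Loewner traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

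\begin{document}

\maketitle

\begin{abstract}
Yuan proved that three properties of a continuous curve in the half-plane with strictly increasing hulls are equivalent: the hulls grow locally; the curve stays continuous when an initial segment is mapped out; the curve is a locally uniform limit of simple curves. We give a short proof of this theorem by comparing each property with a fourth one: a piece of the curve whose endpoints lie outside an earlier hull can be replaced by a nearby path that avoids this hull. The proof rests on Janiszewski's theorem and on the boundary continuity of the Riemann map. It uses no Loewner theory and no distortion estimates, and each approximating curve is built in finitely many steps.
\end{abstract}

\section{Introduction and main results}

A curve in the upper half-plane $\HH$ can be described by the chordal Loewner equation with a continuous driving function when its hulls are strictly increasing and have the local growth property. Such curves are called traces. A trace may touch itself and the real line infinitely often, and it may even fill space, as the Schramm-Loewner evolution (SLE) does for $\kappa \ge 8$. For this reason the familiar rule that a trace can touch its past but cannot cross it is awkward to use in proofs.

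While determining the support of SLE, H. Tran and Y. Yuan \cite{TY20} showed that limits of simple traces are traces, and asked whether every trace is such a limit. Yuan \cite[Theorem 1.1]{Yua20} gave a positive answer, together with a deterministic version of the domain Markov property. His result is the equivalence of \ref{it:lgp}, \ref{it:markov} and \ref{it:limit} below. Our purpose is to give a simpler proof of it, and to this end we add the condition \ref{it:detour}. The notation is explained in Section~\ref{se:preliminaries}.

\begin{theorem}\label{th:main}
Suppose that $\gamma\colon {[0,\infty[} \to \barH$ is continuous, that $\gamma(0) \in \RR$, and that the hulls $K_t \defeq \hull(\gamma[0,t])$ increase strictly. Write $H_t \defeq \HH \setminus K_t$. Each of the following conditions implies the other three.
\begin{enumerate}[label=(\roman*)]
\item\label{it:lgp} The hulls $(K_t)_{t\ge 0}$ have the local growth property.
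\item\label{it:markov} For each $t \ge 0$, the mapped-out path $\gamma_t = g_t \circ \gamma$ is continuous on $[t,\infty[$.
\item\label{it:limit} $\gamma$ is the locally uniform limit of simple paths $\gamma^n\colon {[0,\infty[} \to \barH$ that start on $\RR$ and lie in $\HH$ at all positive times.
\item\label{it:detour} Whenever $0 \le t < a < b$ and $\gamma(a),\gamma(b) \in H_t$, and $U \subseteq \CC$ is an open set containing $\gamma[a,b]$, there is a path from $\gamma(a)$ to $\gamma(b)$ in $U \cap H_t$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\gamma(s) \in \partial H_t$, then $g_t(\gamma(s))$ may have several values, one for each prime end at $\gamma(s)$. As in \cite{Yua20}, condition \ref{it:markov} asks for a continuous choice. In other words, it asks for a continuous path $\gamma_t\colon {[t,\infty[} \to \barH$ with $f_t \circ \gamma_t = \gamma$, where $f_t$ is the continuous extension of $g_t^{-1}$ to $\barH$.
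\end{remark}

We call a path as in \ref{it:detour} a \emph{detour}. The condition says that a contact of $\gamma$ with its past can be removed by an arbitrarily small change.

The proof in \cite{Yua20} has two long parts. To get from \ref{it:lgp} to \ref{it:markov}, the path $\gamma_t$ is decomposed into excursions, its hulls are shown to be locally connected, and a notion of ``$h$-sides'' of a hull is developed in order to rule out jumps. To get from there to \ref{it:limit}, slits are inserted at a dense set of times by infinitely many conformal maps, and distortion estimates keep the limit injective. The converse implications are obtained from \cite[Lemma 4.5]{LMR10} and from \cite[Proposition 6.3]{TY20}, whose proof uses kernel convergence. We know of no other proof of the theorem. Recent work of E. Peltola and A. Schreuder \cite{PS26} treats related questions for possibly discontinuous driving functions, namely when the hulls are generated by a function and when this function has one-sided limits.

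Here the first part is replaced by an argument with a single crosscut (Section~\ref{se:detours}), and the second by loop-erasing a finite chain of detours (Section~\ref{se:approximation}). We also prove both converse implications, so no result of the papers just mentioned is used.

Some of the ideas do come from these papers. Considering the first time at which the curve changes sides is the strategy of \cite[Section 3]{Yua20}, although our sides are just the components of $U \cap H_t$. The compactness argument in Lemma~\ref{le:conformal} and the choice of times in Section~\ref{se:approximation} have counterparts in \cite[Lemmas 2.3 and 4.1]{Yua20}. Working backwards in time along a partition, so that later pieces set the tolerance for earlier ones, is a device used in \cite[Section 4]{TY20}.

\section{Preliminaries and Outline}
\label{se:preliminaries}

Throughout, $\gamma$ satisfies the hypotheses of Theorem~\ref{th:main}. The hull $K_t$ consists of $\gamma[0,t]$ and the bounded components of $\HH \setminus \gamma[0,t]$. Thus $H_t$ is the unbounded component. It is simply connected, so $\hatC \setminus H_t$ is connected. Hulls are compared only inside $\HH$: for $t<s$, strict monotonicity means $H_s \subsetneq H_t$, and $K_s \setminus K_t$ stands for $H_t \setminus H_s$. We denote by $g_t\colon H_t \to \HH$ the conformal map with $g_t(z)-z \to 0$ as $z \to \infty$, and by $f_t$ its inverse. Both differ from the identity by a bounded function that vanishes at $\infty$ (see \cite[Section 3.4]{Law05}). We use the same symbol for a path and its image, and $B(z,r)$ is an open disc.

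A crosscut of $H_t$ is an open arc $C \subseteq H_t$ whose ends converge to two, possibly equal, finite points of $\partial H_t$. The set $H_t \setminus C$ has exactly two components, and $C$ lies in the boundary of each (see \cite[Section 2.4]{Pom92}). We call the bounded one the \emph{inside} of $C$ and the unbounded one the \emph{outside}. The crosscut separates a set from $\infty$ if that set lies inside it. The \emph{local growth property} requires that, given $\varepsilon>0$ and $T \ge 0$, one can find $\delta>0$ such that for each $t \in [0,T]$ some crosscut of $H_t$ of length at most $\varepsilon$ separates $H_t \setminus H_{t+\delta}$ from $\infty$. Any smaller $\delta$ then works as well.

We need two classical theorems. The first can be found in \cite[Section 1.5]{Pom75}. The second combines \cite[Chapter VI, (2.2)]{Why42} with \cite[Theorem 2.1]{Pom92}.

\begin{theorem}[Janiszewski]
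Suppose that the closed sets $A_1,A_2 \subseteq \hatC$ have connected intersection. Two points that can be joined by a path avoiding $A_1$, and also by a path avoiding $A_2$, can be joined by a path avoiding $A_1 \cup A_2$.
\end{theorem}

\begin{theorem}[Carath\'eodory, Torhorst]\label{th:CT}
Let $H$ be a component of the complement of a locally connected continuum in $\hatC$. Every conformal map of $\HH$ onto $H$ extends to a continuous map $\barH \cup \{\infty\} \to \hatC$.
\end{theorem}

The next three lemmas are standard, and we include their proofs for completeness. None of them assumes any of the conditions \ref{it:lgp}--\ref{it:detour}.

\begin{lemma}\label{le:new_points}
For $r<s$, the set $H_r \cap \partial H_s$ is non-empty and contained in $\gamma(]r,s])$. In particular, $D_t \defeq \{ s>t \mid \gamma(s) \in H_t \}$ is dense in $[t,\infty[$ for every $t$.
\end{lemma}

\begin{proof}
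Being a non-empty proper open subset of the connected set $H_r$, the domain $H_s$ has a boundary point in $H_r$. Any such point lies on $\gamma[0,s]$ but not on $\gamma[0,r]$. For $r \ge t$ we have $H_r \subseteq H_t$, so $]r,s]$ meets $D_t$.
\end{proof}

\begin{lemma}\label{le:conformal}
Fix $t \ge 0$.
\begin{enumerate}[label=(\alph*)]
\item $f_t$ extends to a uniformly continuous function on $\barH$ with $f_t(\RR) \subseteq \partial H_t$.
\item For every $\varepsilon>0$ there is $\delta>0$ such that $\diam g_t(S) < \varepsilon$ for all connected sets $S \subseteq H_t$ with $\diam S \le \delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $\RR \cup \{\infty\} \cup \gamma[0,t]$ is a continuous image of a compact interval, hence a locally connected continuum. So Theorem~\ref{th:CT} applies. The continuity is uniform because $f_t(z)-z$ is bounded and vanishes at $\infty$.

(b) Otherwise there are connected sets $S_n \subseteq H_t$ with $\diam S_n \to 0$ and $\diam g_t(S_n) \ge \varepsilon$. By the normalisation of $g_t$, these sets and their images stay in a bounded region. Along a subsequence, the closures of $g_t(S_n)$ converge in the Hausdorff metric to a continuum $A \subseteq \barH$ with $\diam A \ge \varepsilon$. By (a), $f_t$ is constant on $A$. A value that $f_t$ takes in $\HH$ is taken nowhere else in $\barH$, so $A$ is a real interval. The reflection principle now makes $f_t$ constant, which is absurd.
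\end{proof}

\begin{lemma}\label{le:arc}
Let $B$ be an open disc centred at $\gamma(t)$, and let $V$ be a component of $B \cap H_t$. Then some arc of $\partial B$ is a crosscut of $H_t$ with $V$ inside it.
\end{lemma}

\begin{proof}
The continuum $E \defeq \hatC \setminus H_t$ contains $\gamma(t)$ and $\infty$, so it meets $\partial B$. Hence the components of $\partial B \cap H_t$ are crosscuts. Take a path in $H_t$ from a point $z \in V$ to a point $w$ of larger modulus than all points of $\overline B \cup \gamma[0,t]$. By compactness it meets only finitely many of the crosscuts, say $C_1,\dots,C_m$. The closed sets
\[ E_0 \defeq (E \cup \partial B) \setminus (C_1 \cup \dots \cup C_m), \qquad E_j \defeq E \cup C_j \quad (1 \le j \le m) \]
intersect pairwise in $E$, and their union separates $z$ from $w$. By repeated use of Janiszewski's theorem, one of them does so too. It is not $E_0$, which our path avoids. So $z$, and with it the connected set $V$, lies inside some $C_j$.
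\end{proof}

\subsection{Outline}

We show that each of \ref{it:lgp}, \ref{it:markov} and \ref{it:limit} is equivalent to \ref{it:detour}. The main step, that \ref{it:lgp} implies \ref{it:detour}, is carried out in Section~\ref{se:detours}. Section~\ref{se:approximation} derives \ref{it:limit} from \ref{it:detour}, and Section~\ref{se:limits} proves the converse. The remaining three implications follow directly from the lemmas above.

\begin{proof}[Proof that \ref{it:markov} implies \ref{it:detour}]
For $y>0$, the path
\[ s \mapsto f_t\bigl(\gamma_t(s)+iy(s-a)(b-s)\bigr), \qquad s \in [a,b], \]
joins $\gamma(a)$ to $\gamma(b)$ in $H_t$. It converges uniformly to $\gamma|_{[a,b]}$ as $y \searrow 0$, so it lies in $U$ when $y$ is small.
\end{proof}

\begin{proof}[Proof that \ref{it:detour} implies \ref{it:markov}]
Fix $t<T$ and $\varepsilon>0$, and take $\delta$ from Lemma~\ref{le:conformal}(b). If $a<b$ are sufficiently close points of $D_t \cap [t,T]$, then $\gamma[a,b]$ lies in an open disc $U$ of diameter $\delta$. A detour in $U \cap H_t$ shows that $\abs{g_t(\gamma(a))-g_t(\gamma(b))}<\varepsilon$. Thus $g_t \circ \gamma$ is uniformly continuous on bounded subsets of the dense set $D_t$, and extends to a continuous path $\gamma_t$ on $[t,\infty[$. The identity $f_t \circ \gamma_t = \gamma$ holds on $D_t$, hence everywhere.
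\end{proof}

\begin{proof}[Proof that \ref{it:detour} implies \ref{it:lgp}]
Given $\varepsilon$ and $T$, choose $\delta$ such that $\gamma[t,t+\delta] \subseteq B \defeq B(\gamma(t),\varepsilon/2\pi)$ for every $t \in [0,T]$. Fix such a $t$. By \ref{it:detour}, the set $\gamma[t,t+\delta] \cap H_t$ lies in one component of $B \cap H_t$. By Lemma~\ref{le:arc}, it lies inside a crosscut $C \subseteq \partial B$, whose length is at most $\varepsilon$. The union of $C$ and its outside is connected, unbounded and disjoint from $\gamma[0,t+\delta]$, so it is contained in $H_{t+\delta}$. Therefore $H_t \setminus H_{t+\delta}$ lies inside $C$.
\end{proof}

\section{Detours of Loewner traces}
\label{se:detours}

In this section we assume the local growth property and prove the following.

\begin{proposition}\label{pr:detours}
If $\gamma$ satisfies \ref{it:lgp}, then it satisfies \ref{it:detour}.
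\end{proposition}

A short crosscut of $H_{s-\delta}$ may have a large inside, for instance when $\gamma$ closes a loop at time $s$. However, the part of the inside that is left at time $s$ is small, because it is cut off by a short crosscut of the \emph{fixed} domain $H_s$. This gives a small connected set that links the recent past of $\gamma$ to its near future.

\begin{lemma}\label{le:link}
Let $s>0$ and $\varepsilon>0$. For every sufficiently small $\delta>0$ there is a connected set $W \subseteq H_s$ with $\diam W<\varepsilon$ such that
\[ H_{s-\delta} \cap \partial H_s \subseteq \overline W \qquad\text{and}\qquad H_s \setminus H_{s+\delta} \subseteq W . \]
\end{lemma}

\begin{proof}
By Lemma~\ref{le:conformal}(a) there is $\rho>0$ such that $f_s$ maps every half-disc $\Delta_x \defeq \{ z \in \HH \mid \abs{z-x} \le \rho \}$, $x \in \RR$, to a set of diameter less than $\varepsilon$. By Lemma~\ref{le:conformal}(b) there is $\ell>0$ such that $g_s$ maps every arc in $H_s$ of length at most $\ell$ to a set of diameter less than $\rho$.

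For small $\delta$, local growth provides a crosscut $C$ of $H_{s-\delta}$, of length at most $\ell$, whose inside $N$ contains $H_{s-\delta} \setminus H_{s+\delta}$. Since $C$ is disjoint from $N$, we have $C \subseteq H_{s+\delta} \subseteq H_s$. The endpoints of $C$ are not in $H_s$, so $g_s(C)$ accumulates at some $x \in \RR$, and therefore $g_s(C) \subseteq \Delta_x$. Put $W \defeq f_s(\Delta_x)$.

The set $H_s \setminus W = f_s(\HH \setminus \Delta_x)$ is an unbounded connected subset of $H_{s-\delta} \setminus C$, so it is disjoint from $N$. In other words,
\[ N \cap H_s \subseteq W . \]
This gives the second inclusion. The set $H_{s-\delta} \cap \partial H_s$ lies in $H_{s-\delta} \setminus H_{s+\delta} \subseteq N$. As $N$ is open, it lies in the closure of $N \cap H_s$, which gives the first inclusion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:detours}]
Let $t,a,b,U$ be as in \ref{it:detour}. Let $V$ be the component of $U \cap H_t$ containing $\gamma(a)$, and let $V'$ be the union of the other components. Suppose that $\gamma(b) \in V'$, and set
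\[ s \defeq \inf \{ r \in [a,b] \mid \gamma(r) \in V' \} . \]
Since $V$ and $V'$ are open, we have $a<s<b$, and $\gamma[a,s]$ is disjoint from $V'$. Choose $\varepsilon$ with $B(\gamma(s),2\varepsilon) \subseteq U$. Take $\delta$ and $W$ from Lemma~\ref{le:link}, with $\delta$ so small that $[s-\delta,s+\delta] \subseteq [a,b]$ and $\gamma[s-\delta,s] \subseteq B(\gamma(s),\varepsilon)$.

By Lemma~\ref{le:new_points} there is a point $p \in H_{s-\delta} \cap \partial H_s$, and it lies on $\gamma[s-\delta,s]$. It belongs to $U \cap H_t$ but not to $V'$, so $p \in V$. Since $p \in \overline W$, the set $W$ meets $V$ and is contained in $B(\gamma(s),2\varepsilon)$. Thus $W$ is a connected subset of $U \cap H_t$ meeting $V$, and so $W \subseteq V$.

On the other hand, the open set $\{ r \in {]s,s+\delta[} \mid \gamma(r) \in V' \}$ is non-empty by the definition of $s$. By Lemma~\ref{le:new_points} it contains some $r \in D_s$. Then $\gamma(r) \in H_s \setminus H_{s+\delta} \subseteq W \subseteq V$, a contradiction. Hence $\gamma(b) \in V$, and the domain $V$ contains the required path.
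\end{proof}

\section{Proof of \ref{it:limit} in Theorem~\ref{th:main}}
\label{se:approximation}

Assume \ref{it:detour}, and let $T,\varepsilon>0$. It suffices to find a simple path $\eta\colon {[0,\infty[} \to \barH$ with $\eta(0)=\gamma(0)$, $\eta(]0,\infty[) \subseteq \HH$, and $\abs{\eta-\gamma}<2\varepsilon$ on $[0,T]$. We build a chain of small paths in which only neighbours meet, and then erase its loops.

Divide $[0,T+1]$ into short intervals $]r,s]$, and use Lemma~\ref{le:new_points} to pick in each of them a time at which $\gamma$ is in $H_r$. If the intervals are short enough, this gives times $0=t_0<t_1<\dots<t_{n+2}$ with $t_n \ge T$ such that the points $z_k \defeq \gamma(t_k)$ satisfy
\[ z_{k+1} \in H_{t_k} \qquad\text{and}\qquad \gamma[t_k,t_{k+1}] \subseteq B(z_k,\varepsilon) \qquad (0 \le k \le n+1). \]

For $k=n+1,n,\dots,0$, in this order, we choose a path $\alpha_k$ from $z_k$ to $z_{k+1}$ that lies in
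\[ U_k \defeq B(z_k,\varepsilon) \setminus \bigcup_{j \ge k+2} \alpha_j , \]
and that for $k \ge 1$ also lies in $H_{t_{k-1}}$. To see that this is possible, note that for $j \ge k+2$ the compact set $\alpha_j$ lies in $H_{t_{j-1}} \subseteq H_{t_{k+1}}$, so it is disjoint from $\gamma[0,t_{k+1}]$. Hence $U_k$ is an open set containing $\gamma[t_k,t_{k+1}]$. For $k \ge 1$, both $z_k$ and $z_{k+1}$ are in $H_{t_{k-1}}$, and \ref{it:detour} provides $\alpha_k$. For $k=0$ we take $\alpha_0(s) \defeq \gamma(s)+iys(t_1-s)$, $s \in [0,t_1]$, with $y>0$ small. By construction, $\alpha_j \cap \alpha_k = \varnothing$ whenever $\abs{j-k} \ge 2$, and $z_0$ is the only real point on any of these paths.

Now put $p_0 \defeq z_0$, and proceed forwards for $k=0,\dots,n$. Given $p_k \in \alpha_k \setminus \alpha_{k+1}$, take a simple arc in $\alpha_k$ from $p_k$ to $z_{k+1}$. (The image of a path contains a simple arc between any two of its points.) Let $p_{k+1}$ be the first point of this arc on $\alpha_{k+1}$, and let $\beta_k$ be the half-open subarc from $p_k$ up to, but excluding, $p_{k+1}$. Since $p_{k+1} \in \alpha_k$, it is not on $\alpha_{k+2}$, and the construction can continue.

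The arc $\beta_k$ lies in $\alpha_k$ and avoids every $\alpha_j$ with $j>k$. So $\beta_0,\dots,\beta_n$ are pairwise disjoint. Parametrise $\beta_k$ by $[t_k,t_{k+1}[$ for $k<n$, and $\beta_n$ by $[t_n,\infty[$. Together they form a simple path $\eta$ that starts at $\gamma(0)$ and then stays in $\HH$. On $[t_k,t_{k+1}[$ both $\eta$ and $\gamma$ lie in $B(z_k,\varepsilon)$, so $\abs{\eta-\gamma}<2\varepsilon$ on $[0,T]$. This proves \ref{it:limit}. \qed

\section{More on trace approximations}
\label{se:limits}

It remains to show that \ref{it:limit} implies \ref{it:detour}. A simple approximation of $\gamma$ avoids its own past, but not necessarily the past of $\gamma$. Janiszewski's theorem allows us to pass from one to the other.

Let $t,a,b,U$ be as in \ref{it:detour}, and let $\sigma$ be any path from $\gamma(a)$ to $\gamma(b)$ in $H_t$. Choose $\varepsilon>0$ with
\begin{equation}\label{eq:distances}
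2\varepsilon < \dist(\sigma,\RR \cup \gamma[0,t]) \qquad\text{and}\qquad 2\varepsilon < \dist(\gamma[a,b],\CC \setminus U) .
\end{equation}
Let $\eta$ be one of the simple paths in \ref{it:limit}, with $\abs{\eta-\gamma}<\varepsilon$ on $[0,b]$. Write $I_r$ for the line segment from $\gamma(r)$ to $\eta(r)$, and put
\[ Z \defeq \bigcup \{ I_r \mid r \in [0,t],\ \gamma(r) \notin U \}, \qquad X \defeq (\hatC \setminus \HH) \cup \eta[0,t] \cup Z . \]
The set $X$ is compact and connected, and it contains $\gamma[0,t] \setminus U$. Therefore the closed sets
\[ A_1 \defeq X \cup \gamma[0,t] \qquad\text{and}\qquad A_2 \defeq X \cup (\hatC \setminus U) \]
have the connected intersection $X$.

Every point of $A_1 \cap \HH$ is within $\varepsilon$ of $\gamma[0,t]$. By the first inequality in \eqref{eq:distances}, the set $A_1$ is disjoint from $\sigma$, and also from $I_a$ and $I_b$.

Next consider the path $\tau \defeq I_a \cup \eta[a,b] \cup I_b$ from $\gamma(a)$ to $\gamma(b)$. It stays within $\varepsilon$ of $\gamma[a,b]$, while $Z$ stays within $\varepsilon$ of $\CC \setminus U$. By the second inequality in \eqref{eq:distances}, $\tau$ lies in $U$ and avoids $Z$. It also avoids $(\hatC \setminus \HH) \cup \eta[0,t]$. We have just seen this for $I_a$ and $I_b$, and for $\eta[a,b]$ it holds because $\eta$ is simple and lies in $\HH$ at positive times. So $\tau$ avoids $A_2$.

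By Janiszewski's theorem, some path from $\gamma(a)$ to $\gamma(b)$ avoids $A_1 \cup A_2$. This path lies in $U$ and in $\HH \setminus \gamma[0,t]$. It starts in $H_t$, so it stays in $H_t$, and it is the required detour. The proof of Theorem~\ref{th:main} is complete. \qed

\end{document}
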